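# Minimal submodule-closed subcategories and large indecomposable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** By results of Ringel, an infinite submodule-closed subcategory of the module category of an artin algebra contains a minimal one, and each minimal one consists of the finite length modules cogenerated by an indecomposable module of countable length. We show that this module can be chosen of any prescribed infinite length $\lambda$, and in $2^\lambda$ non-isomorphic ways. In particular, Simson's conjecture on arbitrarily large indecomposable modules holds for all artin algebras.

*Mathematics Subject Classification.* Primary 16D70, 16G60. Secondary 03C60, 16D90.

Throughout, $\Lambda$ is an artin algebra and $\operatorname{mod}\Lambda$ is the category of its finite length modules. Subcategories of $\operatorname{mod}\Lambda$ are full, and closed under isomorphisms, finite direct sums and summands. We use the terminology of Ringel [R1]. A subcategory is *infinite* if it has infinitely many indecomposable objects up to isomorphism. It is *minimal* if it is minimal among the infinite submodule-closed subcategories. For an arbitrary module $M$, the finite length modules cogenerated by $M$ form a submodule-closed subcategory $\mathcal S_M$. If $M$ is not finitely generated, its *length* is the least cardinality of a generating set. For a finite-dimensional algebra over a field, this is the dimension of $M$.

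Ringel proved that every infinite submodule-closed subcategory contains a minimal subcategory $\mathcal C$, and that $\mathcal C=\mathcal S_M$ for some indecomposable module $M$ of length $\aleph_0$ ([R1], Theorems 1 and 2(c)). We strengthen this as follows.

**Theorem 1.** *Every infinite submodule-closed subcategory of $\operatorname{mod}\Lambda$ contains a minimal subcategory $\mathcal C$. For every such $\mathcal C$ and every infinite cardinal $\lambda$, there are $2^\lambda$ pairwise non-isomorphic indecomposable modules $M$ of length $\lambda$ with $\mathcal S_M=\mathcal C$.*

The first sentence is Ringel's theorem, which we will use. The second is new. By assertion (3) in section 3 of [R1], the finite length submodules of each of these modules $M$ are, up to isomorphism, exactly the modules in $\mathcal C$. Starting from $\operatorname{mod}\Lambda$ itself, we obtain:

**Corollary.** *A representation-infinite artin algebra has $2^\lambda$ pairwise non-isomorphic indecomposable modules of length $\lambda$, for every infinite cardinal $\lambda$.*

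For $\lambda\ge|\Lambda|$, the number $2^\lambda$ is the largest possible.

If $\mathcal C$ is submodule-closed, let $\vec{\mathcal C}$ be the class of modules all of whose finite length submodules lie in $\mathcal C$. The modules in Theorem 1 are built from the following configuration.

**Theorem 2.** *Let $\Lambda$ be countable, and let $\mathcal C$ be infinite and submodule-closed. Then $\vec{\mathcal C}$ contains an indecomposable pure-injective module $N$ with countable submodules $B_0,\dots,B_4$, where $0\ne B_0\subseteq B_i$ for all $i$, such that:*

(a) *$B_0$ is pure in $N$, and the canonical map $\bigoplus_{i=1}^4 B_i/B_0\to N/B_0$ is a pure monomorphism.*

(b) *For $1\le i\le4$, there is no pure monomorphism from $B_i$ to $B^i=\sum_{j\ne i}B_j$.*

The corollary belongs to the circle of Brauer–Thrall problems. Auslander [A] showed that a representation-infinite artin algebra has an indecomposable module of infinite length. Simson ([Si], Conjecture $1_\infty$) conjectured that a representation-infinite finite-dimensional algebra over any field has indecomposable modules of arbitrarily large cardinality. This is also called the third Brauer–Thrall conjecture. Enomoto [E] recently proved the corollary for algebras over an algebraically closed field, by extending Bongartz's representation embeddings. His modules even have local endomorphism rings, which we do not claim for ours. Theorem 1 goes beyond [E] in two respects: the algebra is an arbitrary artin algebra, and the modules are found in $\vec{\mathcal C}$ for any prescribed infinite submodule-closed $\mathcal C$.

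The method has several sources. The Ziegler spectrum was brought to this subject by Krause and Prest [KP], who deduced Ringel's existence theorem from a more general compactness result. Building large modules from spaces with distinguished subspaces, and adjoining sufficiently general infinite sums, are ideas from abelian group theory, see Corner [C1, C2] and Shelah [Sh]. Laskowski and Ulrich [LU] use descending chains of definable subgroups for a related purpose, Borel completeness. Our assertion (2) plays the role of the retractions on Hom spaces in [E], and assertion (5) is in the spirit of Herzog [H2].

In section 2 we deduce Theorem 1 from Theorem 2. Theorem 2 is proved in section 3, which uses only assertion (1) of section 2. Section 4 gives examples.

## 2. Proof of Theorem 1.

For $\mathcal C$ submodule-closed, the class $\vec{\mathcal C}$ is closed under submodules, products and direct limits ([KP], Proposition 2.2).

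**(1)** *If $\mathcal C$ is minimal and $M\in\vec{\mathcal C}$ is indecomposable of infinite length, then $\mathcal S_M=\mathcal C$.*

Proof: By [R2], a module which is not a direct sum of finite length modules has indecomposable submodules of arbitrarily large finite length. So $\mathcal S_M$ is infinite, and it is contained in $\mathcal C$. ∎

Fix a minimal $\mathcal C$. By (1), it suffices to find $2^\lambda$ non-isomorphic indecomposable modules of length $\lambda$ in $\vec{\mathcal C}$. By minimality, $\mathcal C$ belongs to a single block of $\Lambda$. We may therefore assume that the centre $R$ of $\Lambda$ is local, with residue field $k$.

**Passage to a countable algebra.** Choose pairwise non-isomorphic indecomposable modules $Y_1,Y_2,\dots$ in $\mathcal C$. Let $(R_0,\Lambda_0,Y_1^0,Y_2^0,\dots)$ be a countable elementary substructure of the many-sorted structure $(R,\Lambda,Y_1,Y_2,\dots)$. In this section, unadorned tensor products are over $R_0$. Elementarity has the following consequences.

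- Being a local ring of a given length is a first-order property. Thus $R_0$ is local artinian. Its radical generates the radical of $R$, and its residue field $k_0$ is an elementary subfield of $k=k_0\otimes R$.
- The solutions in $R$ of a homogeneous linear equation over $R_0$ have a finite generating set, which can be chosen in $R_0$. So $R$ is flat, hence free, over $R_0$.
- A finite presentation of the $R$-module $\Lambda$ can be chosen within the substructure, and it then presents $\Lambda_0$ over $R_0$. So $\Lambda_0$ is an artin algebra with $\Lambda_0\otimes R\cong\Lambda$. Likewise $Y_n^0\otimes R\cong Y_n$.

The subcategory $\mathcal C_0=\{X\in\operatorname{mod}\Lambda_0: X\otimes R\in\mathcal C\}$ is therefore submodule-closed. It is infinite, since it contains the modules $Y_n^0$. If $M_0\in\vec{\mathcal C}_0$, then $M_0\otimes R$ is a directed union of modules in $\mathcal C$, so it lies in $\vec{\mathcal C}$.

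Apply Theorem 2 to $\mathcal C_0$, obtaining $N$ and $B_0,\dots,B_4$. By (a), all $B_i$ and $B^i$ are pure in $N$. As $N$ is indecomposable and pure-injective, $E=\operatorname{End}(N)$ is local. Its residue division ring $\Delta$ is a $k_0$-algebra.

Any homomorphism $h\colon B_0\to N$ extends to an element of $E$. Two extensions differ by a non-injective map, so they have the same class $[h]\in\Delta$. The map $h\mapsto[h]$ is $R_0$-linear, and $[h]=0$ if $h$ is not injective.

**The modules $M(V)$.** A *system* is a free $R_0$-module $V$ together with four free direct summands $V_1,\dots,V_4$. Put
$$M(V)=B_0\otimes V+\sum_{i=1}^4B_i\otimes V_i\ \subseteq\ N\otimes V.$$
This module lies in $\vec{\mathcal C}_0$. It is pure in $N\otimes V$. Indeed, $B_0\otimes V$ is pure in $N\otimes V$, and $M(V)/(B_0\otimes V)=\bigoplus_i(B_i/B_0)\otimes V_i$ is a summand of $\bigoplus_i(B_i/B_0)\otimes V$, which is pure in $(N/B_0)\otimes V$.

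**(2)** *To each homomorphism $f\colon M(V)\to M(W)$ one can attach a right $\Delta$-linear map $\bar f\colon\Delta\otimes V\to\Delta\otimes W$ with the following properties.*

(i) *The assignment respects sums and composition. If $u\colon V\to W$ is a morphism of systems, then $\overline{1\otimes u}=1\otimes u$.*

(ii) *$\bar f(\Delta\otimes V_i)\subseteq\Delta\otimes W_i$ for all $i$.*

(iii) *An idempotent endomorphism $e$ with $\bar e=0$ is zero.*

Proof: For $v\in V$ and a linear form $\xi\colon W\to R_0$, define
$$f_{\xi,v}\colon B_0\to N,\qquad a\mapsto(1\otimes\xi)f(a\otimes v).$$
Fix $0\ne b\in B_0$ and a basis $(w_\beta)$ of $W$, with coordinate forms $\xi_\beta$. Let $I$ be the finite support of $f(b\otimes v)$, and put
$$\bar f(1\otimes v)=\sum_{\beta\in I}[f_{\xi_\beta,v}]\otimes w_\beta .$$
For any $\xi$, the map $f_{\xi,v}-\sum_{\beta\in I}\xi(w_\beta)f_{\xi_\beta,v}$ kills $b$. Therefore
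$$(1\otimes\xi)\bar f(1\otimes v)=[f_{\xi,v}]\qquad\text{for all }\xi.$$
This formula characterizes $\bar f(1\otimes v)$ and shows that it is $R_0$-linear in $v$ and additive in $f$. We extend $\bar f$ by right $\Delta$-linearity.

(i) The formula gives $\overline{1\otimes u}=1\otimes u$. Let $g\colon M(W)\to M(U)$ be a homomorphism and $\eta$ a linear form on $U$. By purity, $(1\otimes\eta)g$ extends to a map $N\otimes W\to N$. Its components $g_\beta\in E$ extend the maps $g_{\eta,w_\beta}$. The map $(gf)_{\eta,v}-\sum_{\beta\in I}g_\beta f_{\xi_\beta,v}$ kills $b$. Hence $[(gf)_{\eta,v}]=\sum_{\beta\in I}[g_{\eta,w_\beta}][f_{\xi_\beta,v}]$, which says that $\overline{gf}=\bar g\bar f$.

(ii) Let $v\in V_i$, and let $\xi$ vanish on $W_i$. Then $(1\otimes\xi)M(W)\subseteq B^i$, so the formula for $f_{\xi,v}$ defines a map $B_i\to B^i$. Extend it to an endomorphism of $N$. By Theorem 2(b), this is not an automorphism. So $[f_{\xi,v}]=0$. As $W/W_i$ is free, (ii) follows.

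(iii) Let $f=1-e$, so that $\bar f=1$. Let $I$ be a finite subset of a basis of $V$, and $N^I$ the corresponding summand of $N\otimes V$. Compose $f$ with the projection to $N^I$, and extend the result to $N\otimes V$. The restriction of this extension to $N^I$ is a matrix over $E$ congruent to the identity modulo the radical, so it is invertible. Thus $f$ is injective on $M(V)\cap N^I$ for every $I$. Hence $f$ is injective, and $fe=0$ gives $e=0$. ∎

**(3)** *The ring $D=\Delta\otimes_{k_0}k$ has no zero divisors.*

Proof: Suppose $(\sum\delta_i\otimes\alpha_i)(\sum\delta'_j\otimes\beta_j)=0$, where each of the finite families $(\delta_i)$, $(\delta'_j)$ is linearly independent over $k_0$, and the vectors $\alpha,\beta$ are non-zero. The equality amounts to finitely many bilinear equations over $k_0$ in $\alpha,\beta$. Since $k_0$ is an elementary subfield of $k$, they have a solution with non-zero vectors over $k_0$. This yields zero divisors in $\Delta$, which is impossible. ∎

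**End of the proof.** We use the following theorem of Göbel and Simson ([GS], Theorem 1.2). *For any field $k_0$ and any infinite cardinal $\lambda$, there are Kronecker modules $T_\beta$ of dimension $\lambda$, indexed by the subsets $\beta\subseteq\lambda$, with $\operatorname{End}(T_\beta)=k_0$, and with $\operatorname{Hom}(T_\beta,T_\gamma)=0$ for $\beta\not\subseteq\gamma$.*

Restrict to an antichain of $2^\lambda$ subsets. A Kronecker module $X'\rightrightarrows X''$ gives the space $X'\oplus X''$ with four subspaces: $X'$, $X''$ and the two graphs. This construction is fully faithful. So we have $2^\lambda$ spaces $\bar V$ of dimension $\lambda$, each with four subspaces, which have only scalar endomorphisms and no non-zero morphisms between distinct members. Lift each $\bar V$ to a system $V$. This is possible because any lift of a basis of $\bar V=k_0\otimes V$ is a basis of $V$.

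Consider the $\Lambda$-module $M=M(V)\otimes R$ in $\vec{\mathcal C}$. It has $\lambda$ generators, since the $B_i$ are countable. It lies between $(B_0\otimes R)^{(\lambda)}$ and $(N\otimes R)^{(\lambda)}$, so a count of supports shows that fewer generators do not suffice. Thus $M$ has length $\lambda$.

As a $\Lambda_0$-module, $M$ is $M(V\otimes R)$, where $V\otimes R$ is regarded as a system over $R_0$. Moreover $\Delta\otimes V\otimes R=D\otimes_{k_0}\bar V$, with subspaces $D\otimes_{k_0}\bar V_i$. Take a $k_0$-linear map $D\otimes_{k_0}\bar V\to D\otimes_{k_0}\bar W$ respecting the subspaces. Its components with respect to a basis of $D$ are morphisms $\bar V\to\bar W$. So the map is zero if $\bar V,\bar W$ are distinct members of our family, and it has the form $\varepsilon\otimes1$ if $\bar V=\bar W$. By (2), distinct members give non-isomorphic modules.

Let $e$ be an idempotent $\Lambda$-endomorphism of $M$, and write $\bar e=\varepsilon\otimes1$. Since $e$ commutes with the action of $R$, (2)(i) shows that $\varepsilon$ is $k$-linear. It is also right $\Delta$-linear, so it is left multiplication by an idempotent of $D$. By (3), $\bar e$ is $0$ or $1$. By (2)(iii), $e$ is $0$ or $1$. Thus $M$ is indecomposable. ∎

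## 3. Proof of Theorem 2.

Now $\Lambda$ is countable, with centre $R$. By Ringel's theorem we may assume that $\mathcal C$ is minimal.

We recall some model theory of modules, see [Z] and [P]. A *pp-formula* $\varphi$ is an existentially quantified finite system of homogeneous $\Lambda$-linear equations. Its solutions in a module $M$ form a *pp-subgroup* $\varphi(M)$. The *type* of a tuple is the set of pp-formulas it satisfies. A class $\mathcal D$ of modules is *definable* if it is closed under products, direct limits and pure submodules. It is then closed under elementary equivalence. We write $\langle M\rangle$ for the definable class generated by $M$. A *$\mathcal D$-filter* is a non-empty set of pp-formulas in one variable, closed under conjunction and under the implications valid in $\mathcal D$. We need the following standard facts.

**(P1)** In a pure-injective module $N$, any family of cosets of pp-subgroups with the finite intersection property has a common element. If the type of a tuple $a$ in $M$ is contained in that of a tuple $c$ in $N$, then some homomorphism $M\to N$ sends $a$ to $c$.

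**(P2)** A $\mathcal D$-filter $q$ has a *hull* $H(q)\in\mathcal D$. This is a pure-injective module with an element of type $q$, such that any homomorphism from $H(q)$ which preserves the type of this element is a split monomorphism.

**(P3)** (Ziegler's criterion.) Let $q$ be the type of a non-zero element. Then $H(q)$ is indecomposable if and only if for all $\varphi_1,\varphi_2\notin q$ there is $\chi\in q$ with $(\chi\wedge\varphi_1)+(\chi\wedge\varphi_2)\notin q$. In particular, this holds if $q$ is maximal among the $\mathcal D$-filters not containing a given formula.

**(P4)** (Baur–Monk.) Modulo the complete theory of a module, every first-order formula is a Boolean combination of pp-formulas.

**(P5)** ([H1], [K].) The quotients $\varphi/\psi$ of pp-formulas form an abelian category of functors, on which evaluation at any module is exact. Each proper Serre subcategory vanishes on some indecomposable pure-injective module. A module lies in $\langle M\rangle$ if and only if every $\varphi/\psi$ vanishing on $M$ vanishes on it.

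Let $Z$ be the class of indecomposable pure-injective modules of infinite length in $\vec{\mathcal C}$. It is non-empty, and the finite length points of the Ziegler spectrum are open ([KP], Proposition 4.2). Consequently, for $N_0\in Z$, every indecomposable pure-injective module in $\langle N_0\rangle$ lies in $Z$.

**(4)** *A pp-formula which vanishes on one module $N_0\in Z$ vanishes on all of $\vec{\mathcal C}$.*

Proof: Let $0\ne a\in\varphi(M)$ with $M\in\vec{\mathcal C}$. Then $a\in\varphi(X)$ for some finite length submodule $X$ of $M$. By (1), some map $X\to N_0$ does not kill $a$. So $\varphi(N_0)\neq0$. ∎

We also need a general observation on generic modules.

**(5)** *Let $G$ be an indecomposable pure-injective module of infinite length, which has finite length over $E=\operatorname{End}(G)$. Let $J$ be the radical of $E$ and $\Delta=E/J$. Then every $E$-submodule of $G^n$ is a pp-subgroup, and $\Delta$ has a finitely generated $R$-subalgebra of infinite length over $R$.*

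Proof: For $z\in G^n$, the module $Ez$ is by (P1) the intersection of the pp-subgroups containing $z$. By finite length, finitely many of them suffice. Any $E$-submodule is a finite sum of cyclic ones, so the first claim follows.

Suppose that the second claim fails. Then every finite subset of $\Delta$ lies in a division subalgebra of finite length over $R$. Choose a composition series $G=G_0\supset\dots\supset G_m=0$ over $E$, and identify each factor with $\Delta$. For an $l\times n$ matrix $A$ over $\Lambda$, put
$$K_j(A)=\{z\in G^n: Az\in G_j^{\,l}\}.$$
We construct finitely generated $R$-submodules $X_j\subseteq G$, independent of $A$, such that $K_j(A)\cap X_j^n$ generates $K_j(A)$ over $E$.

For $X_0$ take the $R$-span of a finite generating set of $G$ over $E$. Given $X_j$, the image of $\Lambda X_j\cap G_j$ in $G_j/G_{j+1}=\Delta$ lies in a division subalgebra $\Delta_j$ of finite length. The restrictions to $X_j$ of the elements of $J$ form a submodule of the finite length $E$-module $\operatorname{Hom}_R(X_j,G)$. Choose a finitely generated $R$-submodule $W\subseteq E$ whose image in $\Delta$ contains $\Delta_j$, and such that the restrictions of the elements of $W\cap J$ generate this submodule. Put $X_{j+1}=WX_j$.

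Let $z_1,\dots,z_s\in X_j^n$ generate $K_j(A)$. The images of the $Az_i$ in $\Delta^l$ lie in $\Delta_j^l$. So the left $\Delta$-linear relations between them are spanned by relations with coefficients in $\Delta_j$. It follows that $K_{j+1}(A)$ is generated by certain sums $\sum w_iz_i$ with $w_i\in W$, together with the modules $Jz_i$. Each $Jz_i$ is generated by $(W\cap J)z_i$. All these generators lie in $X_{j+1}^n$, as required.

Put $X=X_m$. Any pp-subgroup of $G^n$ is a projection of some $K_m(A)$, so it is generated over $E$ by its elements in $X^n$. Apply this to $Ez$, where $0\ne z\in G^n$. Since $Jz\ne Ez$, there is $e\in E\setminus J$ with $ez\in X^n$. Thus every finite subset of $G$ is moved into $X$ by an automorphism. Every finitely generated $R$-submodule of $G$ therefore has length at most that of $X$, a contradiction. ∎

The main step is to find one element from which we can define elements at all levels of a descending chain of pp-subgroups.

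**(6)** *There are an indecomposable pure-injective module $N\in\vec{\mathcal C}$, an element $b\in N$, and pp-formulas $\theta_n(u,v)$ and $F_n(v)$ for $n\ge0$, with the following properties. Each $F_{n+1}$ implies $F_n$, the formula $\theta_n(b,v)$ has exactly one solution $b_n$ in $N$, and*
$$b_n\in F_n(N)\setminus F_{n+1}(N).$$

Proof: Let $p$ be maximal among the $\vec{\mathcal C}$-filters not containing $v=0$. For each $\psi\notin p$ there is then $\chi\in p$ such that $\chi\wedge\psi$ vanishes on $\vec{\mathcal C}$. Hence a non-zero element which satisfies $p$, in any module of $\vec{\mathcal C}$, has type exactly $p$.

Let $N_0\in Z$. By (4), no formula of $p$ vanishes on $N_0$. By maximality, $p$ is therefore a $\langle N_0\rangle$-filter. So $G=H(p)$ is indecomposable and lies in $\langle N_0\rangle$, hence in $Z$. Let $x\in G$ be its distinguished element, and put $p(G)=\bigcap_{\chi\in p}\chi(G)$.

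*Case 1: $p(G)=\chi(G)$ for some $\chi\in p$.*

By (P1), $\chi(G)$ is a simple module over $E=\operatorname{End}(G)$. The functors $\varphi/\psi$ whose value on $G$ has finite length over $E$ form a Serre subcategory. It contains $\chi$ and all the functors vanishing on $G$. If it were proper, (P5) would give an indecomposable pure-injective module in $\langle G\rangle$ on which $\chi$ vanishes, contrary to (4). So $G$ has finite length over $E$, and (5) applies.

Identify $\chi(G)$ with $\Delta$ so that $x=1$. Choose non-zero elements $\delta_1,\dots,\delta_t\in\Delta$ generating an $R$-subalgebra of infinite length. The graph of right multiplication by $\delta_i$ on $\chi(G)$ is an $E$-submodule of $G^2$, so it is defined by a pp-formula. Consider these $t$ formulas and their transposes. For each of them, say $\theta$, the formula $\theta(0,v)$ vanishes on $G$, hence on $\vec{\mathcal C}$. So they define partial maps on every module in $\vec{\mathcal C}$. We call these maps *moves*. The inverse of a move is again a move.

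Let $F_n(u)$ be the pp-formula saying that every sequence of $n$ moves can be applied to $u$. Here $F_0$ is $u=u$. In a module of $\vec{\mathcal C}$, an element lies in $F_{n+1}$ if and only if every move is defined on it and takes it into $F_n$. Consequently, for $j\ge1$, any element of $F_j\setminus F_{j+1}$ is taken into $F_{j-1}\setminus F_j$ by some move.

Given $n$, we have $x\in F_n(G)$, so $x\in F_n(X)$ for some finite length submodule $X$ of $G$. If $x$ lay in all $F_m(X)$, then $X$ would contain all products of the $\delta_i$, which is impossible. So $x\in F_m(X)\setminus F_{m+1}(X)$ for some $m\ge n$. Move $x$ down one level at a time until it leaves $F_1(X)$, and then reverse the path. This gives an element $a\notin F_1(X)$ and moves $d_1,\dots,d_n$ with
$$d_j\cdots d_1a\in F_j(X)\qquad(1\le j\le n).$$

There are only finitely many moves. By König's lemma there is an infinite sequence $d_1,d_2,\dots$ such that each initial segment has this property for some $X\in\mathcal C$ and some $a\in X\setminus F_1(X)$. Thus the pp-formulas "$d_j\cdots d_1u$ is defined and satisfies $F_j$" generate a $\vec{\mathcal C}$-filter not containing $F_1$. Enlarge it to a filter $q$ maximal with this property.

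By (P3), $N=H(q)$ is indecomposable. Let $b\in N$ have type $q$, and let $\theta_n$ define the graph of $d_n\cdots d_1$. Then $b_n=d_n\cdots d_1b$ lies in $F_n(N)$. If it lay in $F_{n+1}(N)$, the $n$ inverse moves would give $b\in F_1(N)$, which is false.

*Case 2: $p(G)\ne\chi(G)$ for all $\chi\in p$.*

Call a pp-formula $\theta(u,v)$ *functional* if $\theta(0,v)$ vanishes on $\vec{\mathcal C}$. We claim that for every $0\ne a\in G$, the pair $(a,x)$ satisfies a functional formula.

Suppose not. The formulas $\theta(0,v)$, with $\theta$ in the type of $(a,x)$, are closed under conjunction and include $p$, and none of them vanishes on $\vec{\mathcal C}$. By maximality they all belong to $p$. By (P1), some endomorphism of $G$ sends $(a,x)$ to $(0,x)$. By (P2) it is injective, a contradiction.

Let $T$ be the complete theory of $G$. A set of formulas is *isolated* if all its members follow, modulo $T$, from one formula consistent with $T$. An isolated set is realized in every model of $T$. The omitting types theorem says that countably many non-isolated sets are omitted simultaneously in some countable model ([CK], section 2.2). Consider the following sets:

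- $\Sigma=p(u)\cup\{u\ne0\}$.
- For pp-formulas $\varphi_1,\varphi_2$ in $u$, the set $\Sigma_{\varphi_1,\varphi_2}$ consisting of $\neg\varphi_1$, $\neg\varphi_2$, and the formulas $\chi\to\big((\chi\wedge\varphi_1)+(\chi\wedge\varphi_2)\big)$ for all pp-formulas $\chi(u)$.
- For $\chi\in p$, the set $\Sigma_\chi$ consisting of $u\ne0$ and the formulas $\neg\exists v\,(\theta(u,v)\wedge\chi(v)\wedge v\ne0)$ for all functional $\theta$.

The module $G$ is the hull of the type of each of its non-zero elements, so it omits the sets $\Sigma_{\varphi_1,\varphi_2}$ by (P3). It omits the sets $\Sigma_\chi$ by the claim. So these sets are not isolated.

Suppose that $\Sigma$ is isolated. By (P4), it is isolated by a formula $\chi\wedge\neg\psi_1\wedge\dots\wedge\neg\psi_m$ with $\chi$ and the $\psi_j$ pp. This formula is satisfied by an element of type $p$, so $\chi\in p$ and $\psi_j\notin p$. Choose $\chi'\in p$ implying $\chi$, such that all $\chi'\wedge\psi_j$ vanish on $\vec{\mathcal C}$. Every non-zero element of $\chi'(G)$ satisfies the isolating formula. Thus $\chi'(G)=p(G)$, contrary to the assumption of Case 2.

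Hence $T$ has a model $B$ omitting all these sets, and $B\in\vec{\mathcal C}$. Take $0\ne b\in B$ and any $F_0\in p$. Given $F_n\in p$, omission of $\Sigma_{F_n}$ yields a functional formula $\theta_n$ and $0\ne b_n\in F_n(B)$ with $\theta_n(b,b_n)$. Omission of $\Sigma$ yields $F_{n+1}\in p$, implying $F_n$, with $b_n\notin F_{n+1}(B)$.

Let $N\in\vec{\mathcal C}$ be the hull of the type of $b$. It is indecomposable by (P3). This type contains $\exists v\,(\theta_n(u,v)\wedge F_n(v))$ but not $\exists v\,(\theta_n(u,v)\wedge F_{n+1}(v))$. So the distinguished element of $N$ has the required properties. ∎

**A family of pure extensions.** Fix the data of (6), and put $F_\infty=\bigcap_nF_n(N)$. For any pp-formula $\psi(v)$, (P1) gives
$$\bigcap\nolimits_n\big(\psi(N)+F_n(N)\big)=\psi(N)+F_\infty .$$
Call $\psi$ *large* if this group contains $b_n$ for infinitely many $n$. Each $F_n$ is large. By Zorn's lemma, among the filters for the class of all modules which contain the $F_n$ and consist of large formulas, there is a maximal one, say $q$. For each $\psi\notin q$ there is $\chi\in q$ such that $\chi\wedge\psi$ is not large.

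Let $y$ be the distinguished element of $H(q)$. As $\Lambda$ is countable, $y$ lies in a countable pure submodule $Q$ of $H(q)$. *Any homomorphism $Q\to M$ preserving the type of $y$ is a pure monomorphism.* To see this, embed $M$ purely in a pure-injective module, extend the map to $H(q)$, and apply (P2).

Write $Q$ as the union of finite length submodules $X_0\subseteq X_1\subseteq\cdots$ with $y\in X_0$. The set $\{g(y):g\in\operatorname{Hom}(X_s,N)\}$ is defined by a formula in $q$, and this formula is large. So there are indices $n_0<n_1<\cdots$ and maps $g_s\colon X_s\to N$ with
$$g_s(y)-b_{n_s}\in F_\infty .$$
Let $B_0$ be a countable pure submodule of $N$ containing $b$, all $b_n$ and all $g_s(X_s)$.

Let $\Omega$ be the Cantor space of sequences $\pi=(\pi_s)_{s\ge0}$ with entries $0,1$. For $\pi^1,\dots,\pi^r\in\Omega$, let $B(\pi^1,\dots,\pi^r)$ be the direct limit of the maps
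$$B_0\oplus X_s^r\to B_0\oplus X_{s+1}^r,\qquad(a,z_1,\dots,z_r)\mapsto\Big(a+\sum_i\pi^i_s\,g_s(z_i),\,z_1,\dots,z_r\Big).$$
This countable module is the amalgamated sum of the $B(\pi^i)$ over $B_0$. It contains $B_0$ as a pure submodule, with factor module $Q^r$. In particular, the inclusion $B_0\to N$ extends to each $B(\pi)$.

Let $y_\pi\in B(\pi)$ be the image of $(0,y)\in B_0\oplus X_0$, and put $\sigma_n(\pi)=\sum_{n_s<n}\pi_sb_{n_s}$. Then
$$y_\pi-\sigma_n(\pi)\in F_n(B(\pi))\qquad\text{for all }n.\tag{$*$}$$
Indeed, choose $t$ with $y\in F_n(X_t)$ and $n_t\ge n$. The element $y_\pi-\sum_{s<t}\pi_sg_s(y)$ is the image of $(0,y)\in B_0\oplus X_t$, so it satisfies $F_n$. The element $\sum_{s<t}\pi_sg_s(y)-\sigma_n(\pi)$ lies in $F_n(N)\cap B_0=F_n(B_0)$. Adding the two gives $(*)$.

**(7)** *The type of $(b,y_\pi)$ in $B(\pi)$ determines $\pi$.*

Proof: Suppose that $\pi$ and $\pi'$ give the same type. Let $h'\colon B(\pi')\to N$ extend the inclusion of $B_0$. By (P1) there is $h\colon B(\pi)\to N$ with $h(b)=b$ and $h(y_\pi)=h'(y_{\pi'})$. Since $\theta_n(b,b_n)$ holds in $B_0$, we have $h(b_n)=b_n$ for all $n$. Now $(*)$ gives $\sigma_n(\pi)-\sigma_n(\pi')\in F_n(N)$ for all $n$. If $s$ were the first place where $\pi$ and $\pi'$ differ, then $n=n_s+1$ would give $b_{n_s}\in F_{n_s+1}(N)$, contrary to (6). ∎

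**(8)** *Let $B'$ be a countable pure submodule of $N$ containing $B_0$. For all $\pi$ outside a meagre subset of $\Omega$, every map $h\colon B(\pi)\to N$ extending the inclusion of $B_0$ induces a pure monomorphism $Q\to N/B'$.*

Proof: If the induced map is not a pure monomorphism, then the image of $y$ satisfies a formula outside $q$. It also satisfies $q$, so it satisfies some formula $\omega$ which is not large. As $B'$ is pure, $h(y_\pi)\in a+\omega(N)$ for some $a\in B'$. By $(*)$, $\pi$ belongs to the closed set
$$\Omega(\omega,a)=\{\pi:\ \sigma_n(\pi)\in a+\omega(N)+F_n(N)\text{ for all }n\}.$$
Suppose that this set has an interior point. For every sufficiently large $s$, it then contains two sequences which differ exactly at the place $s$. Subtracting, we get $b_{n_s}\in\omega(N)+F_n(N)$ for all $n$. So $\omega$ is large, a contradiction. Thus the countably many sets $\Omega(\omega,a)$, with $\omega$ not large and $a\in B'$, are nowhere dense. ∎

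We use the Kuratowski–Ulam theorem ([Ke], 8.41): a Borel subset of a product of two Polish spaces is meagre if and only if its sections are meagre for all points outside a meagre set.

**(9)** *For all $(\pi^1,\dots,\pi^4)$ in a comeagre Borel subset $\Gamma$ of $\Omega^4$, and for each $i$, there is no pure monomorphism $B(\pi^i)\to B(\pi^j:j\ne i)$.*

Proof: Let $\Gamma_i$ be the set of quadruples for which some pair in $B(\pi^j:j\ne i)$ has the same type as $(b,y_{\pi^i})$ has in $B(\pi^i)$. Pure monomorphisms preserve types, so it suffices to show that each $\Gamma_i$ is Borel and meagre.

Fix a pair in some $B_0\oplus X_s^3$ and a pp-formula. The image of the pair satisfies the formula in the limit if and only if it does so at some finite stage. Each stage involves only finitely many entries of the $\pi^j$, so this is an open condition. The same holds for $(b,y_{\pi^i})$. There are countably many pairs and formulas, hence $\Gamma_i$ is Borel.

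Once the $\pi^j$ with $j\ne i$ are fixed, (7) leaves only countably many possibilities for $\pi^i$. So $\Gamma_i$ is meagre. ∎

**End of the proof.** We choose $\pi^1,\dots,\pi^4$ in turn. After choosing $\pi^r$, we choose a map $h_r\colon B(\pi^r)\to N$ extending the inclusion of $B_0$, and call its image $B_r$. We maintain two conditions:

- The section of $\Gamma$ over $(\pi^1,\dots,\pi^r)$ is comeagre in $\Omega^{4-r}$. For $r=4$ this means that the quadruple lies in $\Gamma$.
- The induced map $Q^r\to N/B_0$ is a pure monomorphism.

Suppose that both hold for $r-1$. Then $B'=B_0+\dots+B_{r-1}$ is countable and pure in $N$. By the Kuratowski–Ulam theorem and (8), we can choose $\pi^r$ so that the first condition holds and $h_r$ induces a pure monomorphism $Q\to N/B'$. The map $Q^r\to N/B_0$ is then injective. Its image contains the pure submodule $B'/B_0$, with quotient pure in $N/B'$. So the image is pure, and the second condition holds too.

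For $r=4$, the second condition gives (a). It also shows that $B(\pi^1,\dots,\pi^4)\to N$ is injective. Hence $B_i\cong B(\pi^i)$ and $B^i\cong B(\pi^j:j\ne i)$, and (b) follows from (9). ∎

## 4. Examples.

**Example 1.** *A connected representation-infinite hereditary artin algebra has, for each infinite $\lambda$, $2^\lambda$ non-isomorphic indecomposable modules of length $\lambda$ all of whose finite length submodules are preprojective.*

Indeed, by a result of Kerner and Takane, the preprojective modules form a minimal subcategory ([R1], Example 1).

**Example 2.** *Let $X$ be a finite length module such that $\mathcal S_X$ is infinite. For each infinite $\lambda$, the direct sum $X^{(\lambda)}$ has $2^\lambda$ non-isomorphic indecomposable submodules of length $\lambda$.*

Proof: Apply Theorem 1 to $\mathcal S_X$, and let $M$ be one of the modules obtained. Each finite length submodule of $M$ embeds in a finite power of $X$. So $M$ embeds in a reduced product of such powers. The direct sums of summands of $X$ form a definable class (see [KP], proof of Proposition 4.2), so $M$ embeds in a direct sum of copies of $X$. Since $M$ has $\lambda$ generators, $\lambda$ copies suffice. ∎

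Taking $X=\Lambda$, we see that an artin algebra with infinitely many indecomposable torsionless modules of finite length has indecomposable submodules of free modules of every infinite length.

**Example 3.** For representation-infinite special biserial algebras over an arbitrary field, the existence of arbitrarily large indecomposable modules is stated in [Si], Theorem 3.1. Enomoto [E] found a gap in that proof and established the statement over algebraically closed fields. The corollary gives it over every field.
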